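\documentclass[12pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\F}{\mathcal F}
\newcommand{\sL}{\mathcal L}
\newcommand{\sT}{\mathcal T}
\newcommand{\sY}{\mathcal Y}
\newcommand{\eps}{\varepsilon}
\newcommand{\bmo}{\mathrm{bmo}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A Characterization of Well-Posed Quadratic BSDE Systems and a Transfer to Parabolic Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
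We give a necessary and sufficient condition for the well-posedness of a quadratic BSDE system with a Lyapunov function and an a-priori bound. Uniqueness holds for all bounded terminal conditions if and only if the doubled system has a smooth subharmonic function which vanishes exactly on the diagonal. Existence and ucp stability then follow. For scale-invariant drivers without cross terms between the Brownian coordinates, the same condition characterizes uniqueness for the associated parabolic system with measurable data, so a non-Markovian counterexample always produces a Markovian one. We apply this to the harmonic map heat flow and to Nash systems.
\end{abstract}

\section{Introduction}

Backward stochastic differential equations (BSDEs) are well posed when the driver is Lipschitz \cite{PP90}, and also when the equation is scalar, the driver is quadratic and the terminal value is bounded \cite{Kob00}. This paper concerns systems
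\begin{equation}\label{bsde}
 dY=-f(Y,Z)\,dt+Z\,dB,\qquad Y_T=\xi,
\end{equation}
where $Y$ takes values in $\R^n$, $Z$ in $\R^{n\times d}$, and $f$ grows quadratically in $z$. Their well-posedness was posed as an open problem by Peng \cite{Pen99}, and existence can fail \cite{FdR11}.

The general results in the literature are sufficient conditions. They require smallness \cite{Tev08,HR19}, or a diagonal, triangular or related structure \cite{HT16,JZ22,Jac23,FHT24}. In the Markovian case Xing and \v Zitkovi\'c \cite{XZ18}, building on \cite{BF02}, need little more than a Lyapunov function and an a-priori bound, but they assume H\"older continuous data. Recently Wang \cite{Wan26} analyzed a two-parameter family of two-player games. He found that, for path-dependent data, uniqueness holds only along one curve of parameters.

\medskip

A sharper picture is available in stochastic differential geometry. If
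\begin{equation}\label{geo}
 f(y,z)=\tfrac12\textstyle\sum_j\Gamma(y)[z_j,z_j]
\end{equation}
for an affine connection $\Gamma$, the solutions of \eqref{bsde} are $\Gamma$-martingales. A domain has \emph{convex geometry} if its square carries a nonnegative convex function vanishing exactly on the diagonal. Such a function gives uniqueness, and it underlies the existence theorems of Kendall \cite{Ken90} and Darling \cite{Dar95}. Kendall \cite{Ken91,Ken92} also showed that it characterizes uniqueness for $\Gamma$-martingales on arbitrary filtered spaces, where limits in law are available.

Jackson and \v Zitkovi\'c \cite{JZ20} proposed to extend this point of view to general drivers. They introduced $f$-subharmonic functions, used them to characterize solutions, and reduced existence to two hypotheses: ucp stability, and a uniform integrability property of an approximation scheme. They left open when these hold for $n>1$.

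\subsection{Our results}
Theorem \ref{main} shows that the geometric method is necessary as well as sufficient. For a general driver $f(y,z)$ with a Lyapunov function and an a-priori bound, the following are equivalent: uniqueness; existence together with uniqueness and ucp stability; and the existence of a $C^\infty$ subharmonic function for the doubled system which vanishes exactly on the diagonal. No uniform integrability hypothesis is needed. The theorem follows from a duality result, Theorem \ref{hull}. It states that the subharmonic hull of a set $F$ consists of the limits of initial values of solutions which end \emph{exactly} in $F$. These solutions are adapted to the given Brownian filtration.

Theorems \ref{markov} and \ref{transfer} compare the Markovian and non-Markovian theories. For a class of drivers which contains \eqref{geo} and the quadratic Nash systems, anything that path-dependent terminal conditions can do in the sense of Theorem \ref{hull} can be done by measurable functions of $B_T$. Hence the BSDE has unique solutions if and only if the system $\partial_su=\frac12\Delta u+f(u,Du)$ has unique solutions for measurable data. One consequence is that the harmonic map heat flow from the circle has unique solutions exactly when the target has convex geometry. Another is that the $N$-player Nash system has two bounded classical solutions with the same two-valued datum.

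Several ideas in the proofs have precedents. Smooth subharmonic functions are produced by Krylov's shaking of coefficients \cite{Kry00}. Theorem \ref{hull} is a relative of Poletsky's description of polynomial hulls \cite{Pol93} and of stochastic target problems \cite{ST02}. Cutting a process into pieces of small $\bmo$ norm goes back to \cite{Tev08,DT10}. Reading a martingale from widely separated frequencies is Bourgain's transference device \cite{Bou83}. The iteration in Section \ref{sec:markov} follows the pattern of convex integration \cite{MS03}, and separated scales also drive the non-uniqueness result for the Navier--Stokes equations in \cite{CP25}.

\subsection{Organization of the paper}
Section \ref{sec:char} states and proves the characterization. Section \ref{sec:markov} passes to Markovian solutions, and Section \ref{sec:app} contains the applications.

\subsection{Notation and conventions}
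$B$ is a $d$-dimensional Brownian motion on $[0,\infty)$, $(\F_t)$ is its augmented filtration, and $\E_\sigma=\E[\,\cdot\,|\F_\sigma]$. The rows of $z\in\R^{n\times d}$ are $z^i$ and its columns are $z_j$. For a process $\gamma$ on a stochastic interval $[\sigma,\tau]$ we set
\[
 \|\gamma\|_*=\sup_{\sigma\le\sigma'\le\tau}\Big\|\E_{\sigma'}\int_{\sigma'}^\tau|\gamma_t|\,dt\Big\|_\infty,
 \qquad \|Z\|_\bmo=\big\||Z|^2\big\|_*^{1/2},
\]
where $\sigma'$ ranges over stopping times. We use basic BMO theory as in \cite{Kaz94}. The open $\eps$-neighborhood of a set $A$ is $A^\eps$, and ucp convergence is uniform convergence in probability. The constant $C$ may change from line to line.

\section{A characterization of well-posed systems}\label{sec:char}

\subsection{Basic assumptions}
A \textbf{solution} on $[\sigma,\tau]$, with $\tau$ bounded, is a continuous adapted process $Y$ which satisfies the differential equation in \eqref{bsde} for some progressive $Z$ with $\int_\sigma^\tau|Z|^2dt<\infty$ a.s. The following assumption is in force throughout.

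\begin{assumption}\label{lip}
For each $R$ there is $M\ge1$ such that, for $|y|,|y'|\le R$ and all $z,z'$,
\[
 |f(y,z)-f(y',z')|\le M(1+|z|^2+|z'|^2)|y-y'|+M(1+|z|+|z'|)|z-z'|.
\]
\end{assumption}

Along a solution, the drift of $\phi(t,Y_t)$ is $\sL^f\phi(t,Y_t;Z_t)$, where
\[
 \sL^f\phi(t,y;z)=\partial_t\phi-D\phi\cdot f(y,z)+\tfrac12\textstyle\sum_jD^2\phi[z_j,z_j].
\]
Following \cite{XZ18}, a \textbf{Lyapunov function} on a compact set $D\subset\R^n$ is a $C^2$ function $h(y)$ such that $\sL^fh\ge|z|^2-k$ on a neighborhood of $D$, for some constant $k$. By It\^o's formula it gives a bound on $\|Z\|_\bmo$ which is uniform over all $D$-valued solutions on $[0,T]$.

\begin{assumption}\label{glob}\
\begin{enumerate}
\item There is a Lyapunov function on every closed ball, and $|f(y,0)|\le C(1+|y|)$.
\item For all $R,T$ there is $R'$ such that every bounded solution on an interval $[t,T]\subset[0,T]$ with $|Y_T|\le R$ satisfies $|Y|\le R'$.
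\end{enumerate}
\end{assumption}

Both parts follow from the condition (AB) used in \cite{JZ20}, which asks that $a_m\cdot f(y,z)\le k+\frac12|a_m^Tz|^2$ for finitely many vectors $a_m$ that positively span $\R^n$. Indeed, $f(y,0)$ is then bounded, a multiple of $\sum_me^{2a_m\cdot y}$ is a Lyapunov function on any ball, and $\exp(2a_m\cdot Y_t+2kt)$ is a submartingale for each bounded solution.

\subsection{Hulls and separating functions}
Let $D\subset\R^n$ be compact, let $F\subset D$ be closed and nonempty, and put $Q=[0,T]\times D$ and $\sT=[0,T]\times F$. A function $\phi\in C^\infty(\R^{1+n})$ is \textbf{$f$-subharmonic on $Q$} if $\sL^f\phi(q;z)\ge0$ for all $q\in Q$ and all $z$. This is the notion of \cite{JZ20}, for functions which do not depend on the Brownian variable. A pair of solutions solves the system in $\R^{2n}$ with the driver
\[
 (f\oplus f)\big((y,y'),(z,z')\big)=\big(f(y,z),f(y',z')\big),
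\]
and $h(y)+h(y')$ is a Lyapunov function for it.

\begin{defn}\
\begin{enumerate}
\item The \textbf{hull} of $F$ is the set $K$ of all $q\in Q$ such that $\phi(q)\le\max_\sT\phi$ for every $\phi$ which is $f$-subharmonic on $Q$.
\item A \textbf{separating function} on $[0,T]\times D$ is a function $\Psi(t,y,y')$ which is $(f\oplus f)$-subharmonic and nonnegative on $[0,T]\times D\times D$, and which vanishes there exactly when $y=y'$.
\end{enumerate}
\end{defn}

\subsection{The main results}

\begin{thm}[Main]\label{main}
Under Assumption \ref{glob}, the following are equivalent.
\begin{enumerate}
\item For every $T$ and every bounded $\xi$, \eqref{bsde} has at most one bounded solution.
\item For every $T$ and every bounded $\xi$, \eqref{bsde} has exactly one bounded solution. If uniformly bounded terminal conditions converge in probability, their solutions converge in ucp.
\item For every $T$ and every closed ball $D$, there is a separating function on $[0,T]\times D$.
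\end{enumerate}
\end{thm}

\begin{thm}[Hulls]\label{hull}
Suppose that there is a Lyapunov function on $D$. A point $(t,y)\in Q$ belongs to the hull of $F$ if and only if, for every $\eps>0$, there are a stopping time $\tau\le T-t+\eps$ and a $D^\eps$-valued solution $Y$ on $[0,\tau]$ with
\[
 |Y_0-y|\le\eps\qquad\text{and}\qquad Y_\tau\in F\ \text{ a.s.}
\]
\end{thm}

\begin{rmk}
The a-priori bound in Assumption \ref{glob} is used only for statement 2; statements 1 and 3 are equivalent without it. Statement 3 is a pointwise differential inequality in finite dimensions, but it is not a finite algebraic test. We do not treat drivers which depend on $t$ or $\omega$.
\end{rmk}

\subsection{Proof of Theorem \ref{hull}}

\begin{lem}\label{zero}
There is a nonnegative function $\Psi$, $f$-subharmonic on $Q$, such that $K=\{q\in Q:\Psi(q)=0\}$.
\end{lem}

\begin{proof}
For each $q\in Q\setminus K$ there is a compactly supported $\phi$, subharmonic on $Q$, with $\phi(q)>0\ge\max_\sT\phi$. Then $\phi\le0$ on $K$. Countably many such functions $\phi_k$ suffice to cover $Q\setminus K$ by the sets $\{\phi_k>0\}$. Let $\chi$ be smooth, convex and nondecreasing, with zero set $(-\infty,0]$. Each $\chi(\phi_k)$ is subharmonic on $Q$. Take $\Psi=\sum_kc_k\chi(\phi_k)$, with $c_k>0$ so small that the series converges in $C^\infty$.
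\end{proof}

The next lemma is a perturbative form of the argument of \cite{Tev08}.

\begin{lem}\label{small}
For each $R$ there is $r\in(0,1/6]$ with the following property. Suppose that $|\hat Y|\le R$ and
\[
 d\hat Y=-\big(f(\hat Y,\hat Z)+\beta\big)dt+\hat Z\,dB\ \text{ on }[\sigma,\tau],\qquad\big\|1+|\hat Z|^2\big\|_*\le r^2.
\]
If $\eta$ is $\F_\tau$-measurable and $\|\eta\|_\infty+\|\beta\|_*\le r$, there is a solution on $[\sigma,\tau]$ with $Y_\tau=\hat Y_\tau+\eta$ and
\[
 \|Y-\hat Y\|_\infty+\|Z-\hat Z\|_\bmo\le6(\|\eta\|_\infty+\|\beta\|_*).
\]
In the same norm, the solutions built from $\eta$ and $\eta'$ differ by at most $6\|\eta-\eta'\|_\infty$.
\end{lem}

\begin{proof}
Let $V_t=\E_t[\eta+\int_t^\tau\gamma\,ds]$ and write $dV=-\gamma\,dt+U\,dB$. It\^o's formula for $|V|^2$ gives
\begin{equation}\label{lin}
 \|V\|_\infty+\|U\|_\bmo\le3(\|\eta\|_\infty+\|\gamma\|_*).
\end{equation}
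We seek a fixed point with $\gamma=f(\hat Y+V,\hat Z+U)-f(\hat Y,\hat Z)-\beta$. On the ball of radius $6r$, the map $(V,U)\mapsto\gamma$ has Lipschitz constant at most $Cr$, by Assumption \ref{lip} and the conditional Cauchy--Schwarz inequality. If $3Cr\le1/2$, the resulting map sends this ball to itself and is a $\frac12$-contraction. Both estimates follow.
\end{proof}

Let $M$ be the constant of Assumption \ref{lip} for a ball containing $D^2$, and let $0<\eps\le1$. An \textbf{$\eps$-path} from $(t,y)$ is a process $X_s=(t+s,Y_s)$, $0\le s\le\tau$, with $Y_0=y$ and
\[
 dY=-\big(f(Y,Z)+\beta\big)ds+Z\,dB,
\]
such that, for some constant $\eps'<\eps$, we have $X\in Q^{\eps'}$ and $|\beta|\le\eps'(1+|Z|^2)$. Translating an $\eps$-path by a small vector $a\in\R^{1+n}$ gives an $(\eps+2M|a|)$-path.

For small $\eps$, It\^o's formula for the Lyapunov function shows that all $\eps$-paths satisfy
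\begin{equation}\label{energy}
 \E\int_0^\tau(1+|Z|^2)\,ds\le C_0
\end{equation}
with one constant $C_0$. Comparing $X_s$ with a nearest point of $Q$, we see that the drift of $\Psi(X)$ is at least $-C\eps(1+|Z|^2)$. Put $\rho=\dist(\cdot,\sT)$. Since $\Psi$ vanishes on $\sT$, every stopping time $\sigma\le\tau$ satisfies
\begin{equation}\label{almost}
 \E\Psi(X_\sigma)\le\E\Psi(X_\tau)+C\eps\le C\,\E\rho(X_\tau)+C\eps.
\end{equation}

\begin{lem}\label{dual}
For $q\in K$ and small $\eps>0$, there is a $2\eps$-path from $q$ with $\E\rho(X_\tau)\le\eps$.
\end{lem}

\begin{proof}
For $p\in Q^\eps$ let $w(p)$ be the infimum of $\E\rho(X_\tau)$ over the $\eps$-paths from $p$. The choice $\tau=0$ shows that $w\le\rho$.

We claim that $w(X_0)\le\E w(X_\tau)$ for every $\eps$-path $X$. Each $\eps$-path $X'$ has an open ball around $X'_0$ such that the translates of $X'$ starting in that ball are $\eps$-paths with a common $\eps'$. Let $w_{X'}(p)$ be the cost of the translate starting at $p$, and $+\infty$ outside the ball. These functions are upper semicontinuous and their infimum is $w$. By the Lindel\"of property, $w$ is the infimum of a sequence $w_1,w_2,\dots$ of them. At the end of $X$, either stop or run the best of the first $l$ translated paths, driven by the subsequent increments of $B$. The result is an $\eps$-path, so
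\[
 w(X_0)\le\E\min(\rho,w_1,\dots,w_l)(X_\tau).
\]
Letting $l\to\infty$ proves the claim.

Put $\eta=\eps/(8M)$, and let $\phi$ be the convolution of $w$ with a smooth probability density supported in the ball of radius $\eta$. Fix $p\in Q$ and $z$. Let $X$ start at $p$ with $Z\equiv z$ and $\beta=0$, and stop it at time $s$ or on leaving the ball of radius $\eps/4$ around $p$. Its translates by $|a|\le\eta$ are $\eps$-paths. Averaging the claim over $a$ gives $\phi(p)\le\E\phi(X_\tau)$. It\^o's formula and $s\downarrow0$ yield $\sL^f\phi(p;z)\ge0$. After a cutoff away from $Q$, the function $\phi$ is therefore subharmonic on $Q$.

On $\sT$ we have $\phi\le\eta$, so $\phi(q)\le\eta$. Hence $w(p)\le\eta$ at some $p$ with $|p-q|\le\eta$. Take an $\eps$-path from $p$ of cost at most $2\eta$ and translate it to $q$.
\end{proof}

The point of the following lemma is that $L$ does not depend on $\delta$.

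\begin{lem}\label{stage}
There is $L$ such that, for all $q\in K$ and $\delta\in(0,1)$, some $\delta$-path from $q$ satisfies
\[
 \int_0^\tau(1+|Z|^2)\,ds\le L,\qquad\dist(X,K)\le\delta,\qquad\PP[\rho(X_\tau)\le\delta]\ge\tfrac12.
\]
\end{lem}

\begin{proof}
Let $L=4C_0$ and take the path of Lemma \ref{dual} with $\eps\ll\delta$. Stop it when the integral reaches $L$ or the distance to $K$ reaches $\delta$. By \eqref{energy}, the first event has probability at most $1/4$. For small $\eps$, the function $\Psi$ is at least some $c(\delta)>0$ at all points of $Q^{2\eps}$ whose distance from $K$ is $\delta$. By \eqref{almost}, the second event has probability at most $C\eps/c(\delta)$. Finally, the unstopped path ends farther than $\delta$ from $\sT$ with probability at most $\eps/\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hull}]
If solutions as in the statement exist, \eqref{almost} with $\sigma=0$ gives $\Psi(t,y)\le C\eps$ for all small $\eps$. Thus $(t,y)\in K$.

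Conversely, let $q=(t,y)\in K$. Take $r$ from Lemma \ref{small} for a ball containing $D^1$. Put $N=\lceil L/r^2\rceil$, fix $0<\eps_1<\min(\eps,r)/2$, and set $\delta_k=\frac13\eps_112^{-kN}$. Choose finite $\delta_k$-nets $K_k\subset K$ of $K$.

\emph{An approximate solution.} In stage $1$, run the path of Lemma \ref{stage} for $q$ and $\delta_1$. If stage $k$ ends within $\delta_k$ of $\sT$, jump to a nearest point of $\sT$ and halt. Otherwise jump to a nearest point of $K_k$, and run as stage $k+1$ the path for that point and $\delta_{k+1}$, driven by the subsequent increments of $B$. The $k$-th jump has size at most $2\delta_k$.

Each stage halts with conditional probability at least $1/2$, so a.s.\ there are finitely many stages. After each jump the time coordinate is at most $T$. The total elapsed time therefore satisfies $\tau\le T-t+2\sum_k\delta_k\le T-t+\eps$. Let $\hat Y$ be the space coordinate of this process.

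\emph{Correction.} Cut each stage by stopping times into $N$ slices, on each of which $\int(1+|Z|^2)\,ds\le r^2$. Slices may be empty, and all slices after halting are empty. Number them $l=1,2,\dots$. Let $J_l$ be the jump of $\hat Y$ assigned to the end of slice $l$; it is zero unless the slice is the last of a stage. Let $e_l$ be $\|J_l\|_\infty$ plus the norm $\|\beta\|_*$ on slice $l$. Then $e_l\le\eps_112^{-l}$.

Fix $m$ and put $V_{m+1}=0$. For $l=m,m-1,\dots,1$, apply Lemma \ref{small} on slice $l$ with $\eta=J_l+V_{l+1}$, and let $V_l$ be the resulting correction at the start of the slice. By induction, the correction on slice $l$ is at most
\[
 \sum_{i=l}^m6^{i-l+1}e_i\le\eps_1,
\]
so the lemma applies at every step. The pieces join continuously to form a solution $Y^m$ on the first $m$ slices.

By the last assertion of Lemma \ref{small}, the solutions $Y^{m+1}$ and $Y^m$ differ on slice $l\le m$ by at most $6^{m-l+2}e_{m+1}\le\eps_12^{-m}$. The same holds for their integrands in $\bmo$. Hence they converge on each slice to a solution $Y$ with $|Y-\hat Y|\le\eps_1$. On the event that halting occurred before slice $l$, we have $V_l=0$ for every $m$. Since a.s.\ only finitely many slices are nonempty, $Y$ is a solution on $[0,\tau]$ which ends at the chosen point of $F$. It stays in $D^\eps$, and $|Y_0-y|\le\eps$.
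\end{proof}

\subsection{Proof of Theorem \ref{main}}
It is clear that 2 implies 1.

\emph{1 implies 3.} Apply Theorem \ref{hull} to $f\oplus f$ and $D\times D$, with $F$ the diagonal. Suppose that the hull contains a point $(t,y,y')$ with $y\ne y'$. We obtain bounded solutions with $Y_0\ne Y_0'$ and $Y_\tau=Y'_\tau$, where $\tau\le T+1$. After $\tau$, continue both with $Z=0$. They remain bounded, since $f(y,0)$ grows at most linearly, and they agree at time $T+1$. This contradicts 1. So the hull is $[0,T]\times F$, and Lemma \ref{zero} provides a separating function.

\emph{3 implies 2.} For $D$-valued solutions $Y,Y'$, the process $\Psi(t,Y_t,Y'_t)$ is a bounded submartingale. Doob's inequality and compactness give
\begin{equation}\label{stab}
 \PP\big[\sup\nolimits_t|Y_t-Y'_t|\ge\delta\big]\le C_\delta\,\E|Y_T-Y_T'|.
\end{equation}
This proves uniqueness and, together with the a-priori bound, continuous dependence.

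For existence, suppose first that $\xi=\Xi(B)$, where $\Xi$ is uniformly continuous on path space and $|\Xi|\le R$. Let $D$ be the ball of radius $R'$. We show that a bounded solution on $[t,T]$ extends to $[(t-\theta)^+,T]$, for some $\theta>0$ independent of $t$. Starting from $t=T$, this yields a solution on $[0,T]$.

Let $s\in[(t-\theta)^+,t]$. On an enlarged space, form a Brownian motion $B'$ by replacing the increments of $B$ on $[s,t]$ with independent ones. Let $Y'$ be the same functional of $B'$ as $Y$ is of $B$. On $[t,T]$ the two processes are $D$-valued solutions driven by the same increments. Therefore
\[
 \E_s\Psi(t,Y_t,Y_t')\le C\,\E_s|\Xi(B)-\Xi(B')|.
\]
The difference $B-B'$ is independent of $\F_s$, so the right side is bounded by a deterministic quantity which tends to $0$ with $\theta$, uniformly in $s$ and $t$. For each $\delta>0$ we have $|y-y'|^2\le\delta+C_\delta\Psi$ on $[0,T]\times D\times D$. It follows that
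\[
 \E_s|Y_t-\E_sY_t|^2=\tfrac12\E_s|Y_t-Y_t'|^2\le\omega(\theta),\qquad\omega(0+)=0,
\]
with $\omega$ independent of $s$ and $t$. Thus the martingale $\hat Y_s=\E_sY_t$ has $\|\hat Z\|_\bmo^2\le\omega(\theta)$ on $[(t-\theta)^+,t]$. For small $\theta$, Lemma \ref{small} applies with $\beta=-f(\hat Y,\hat Z)$ and $\eta=0$, and gives the extension.

A general bounded $\xi$ is a limit in probability of uniformly bounded $\xi^k$ of this form. By \eqref{stab}, the corresponding solutions $Y^k$ are Cauchy in ucp. They are uniformly bounded, and the $Z^k$ are bounded in $\bmo$. In particular, $\int|Z^k|^2dt$ is bounded in $L^2$. It\^o's formula gives
\[
 \E\int_0^T|Z^k-Z^l|^2dt\le\E|\xi^k-\xi^l|^2+C\,\E\Big[\sup_t|Y^k_t-Y^l_t|\int_0^T(1+|Z^k|^2+|Z^l|^2)\,dt\Big]\to0.
\]
We can therefore pass to the limit in \eqref{bsde}. \qed

\section{From non-Markovian to Markovian solutions}\label{sec:markov}

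\subsection{The transfer theorem}
Throughout this section we replace Assumption \ref{glob} by the following.

\begin{assumption}\label{hom}\
\begin{enumerate}
\item $f(y,z)=\sum_jf_j(y,z_j)$, where $f_j(y,\lambda v)=\lambda^2f_j(y,v)$ for all $\lambda\in\R$.
\item The compact set $D$ has a compact neighborhood $D'$ which carries a Lyapunov function, and every $D'$-valued solution with terminal value in $D$ is $D$-valued.
\end{enumerate}
\end{assumption}

By Brownian scaling the horizon no longer matters, and a stopped solution is again a solution. Scaling $z$ also shows that Assumption \ref{lip} holds without the two terms ``$1+$'', and that $|f(y,z)|\le C|z|^2$ on $D'$. Let $\TT^d=\R^d/\mathbb Z^d$ and consider
\begin{equation}\label{pde}
 \partial_su=\tfrac12\Delta u+f(u,Du)\qquad\text{on }(0,T]\times\TT^d.
\end{equation}
A \textbf{solution of \eqref{pde} with datum $g$} is a $D$-valued $C^{1,2}$ solution such that $u(s)\to g$ in $L^1(\TT^d)$ as $s\downarrow0$. For such $u$, the process $u(s-t,x+B_t)$, $t<s$, solves the BSDE. The Lyapunov function gives it finite energy, so it converges as $t\uparrow s$, and the limit is $g(x+B_s)$.

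\begin{thm}\label{markov}
The following are equivalent.
\begin{enumerate}
\item For every $\xi$, \eqref{bsde} has at most one $D$-valued solution.
\item There is a separating function on $D$ which does not depend on time.
\item For every Borel function $g:\TT^d\to D$, \eqref{pde} has at most one solution with datum $g$.
\end{enumerate}
\end{thm}

Fix a nonempty closed $F\subset D$, with hull $K$ and function $\Psi$ as in Lemma \ref{zero}. Put $\Psi_0=\Psi(0,\cdot)$ and $K_0=\{y\in D:\Psi_0(y)=0\}$. Replacing $z$ by $\lambda z$ and letting $\lambda\to\infty$ shows that $\Psi_0$ is itself subharmonic on $D$. Consequently,
\begin{equation}\label{inv}
 \text{a $D$-valued solution which ends in $K_0$ stays in $K_0$.}
\end{equation}

\begin{thm}[Transfer]\label{transfer}
For $y\in D$, the following are equivalent.
\begin{enumerate}
\item $y\in K_0$.
\item There are $D$-valued solutions of \eqref{bsde} with $Y_T\in F$ and $Y_0$ arbitrarily close to $y$.
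\item There are solutions of \eqref{pde} with $F$-valued data and $\|u(T)-y\|_\infty$ arbitrarily small.
\end{enumerate}
\end{thm}

Theorem \ref{markov} follows at once. We have seen that 2 implies 1 and that 1 implies 3. Assume 3, and apply Theorem \ref{transfer} to $f\oplus f$ and $D\times D$, with $F$ the diagonal. It gives $K_0=F$, so $\Psi_0$ is a separating function.

\subsection{Proof of Theorem \ref{transfer}}
Statement 3 implies 2, and 2 implies 1 by \eqref{inv}. Statement 1 implies 2 by Theorem \ref{hull} and Assumption \ref{hom}. It remains to show that 1 implies 3. We start with the small-data theory, whose analytic part is in the style of \cite{KT01,KL12}.

\begin{lem}\label{local}
There are constants $\kappa,C>0$ and $r\in(0,\kappa]$ with the following properties. Call a $D'$-valued solution of the BSDE \textbf{small} if $\|Z\|_\bmo\le\kappa$.
\begin{enumerate}
\item Small solutions on $[0,s]$ satisfy $|Y_0-Y_0'|^2\le C\,\E|Y_s-Y_s'|^2$.
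\item A solution which stays within $2r$ of a point of $D$ is small.
\item Let $g\in C^1(\TT^d;D)$ and $\eta\|Dg\|_\infty^2\le r^2$. Let $\tilde g:\TT^d\to D$ be Borel with $|\tilde g-g|\le2r$. Then \eqref{pde} has a solution $\tilde u$ on $(0,\eta]$ with datum $\tilde g$. It satisfies $s|D\tilde u(s)|^2\le\kappa^2$, and all the processes $\tilde u(s-t,x+B_t)$ are small solutions.
\end{enumerate}
\end{lem}

\begin{proof}
1. Put $V=Y-Y'$ and $\mu=|Z|+|Z'|$. The two drivers differ by at most $M\mu^2|V|+M\mu|Z-Z'|$. It\^o's formula for $|V|^2$ and the Burkholder--Davis--Gundy inequality give
\[
 \E\sup_t|V_t|^2\le C\,\E|V_s|^2+C\,\E\int_0^s\mu^2|V|^2dt.
\]
The last expectation is at most $\|\mu\|_\bmo^2\E\sup_t|V_t|^2$. It can be absorbed when $\kappa$ is small.

2. It\^o's formula for the squared distance to that point gives $(1-Cr)\|Z\|_\bmo^2\le4r^2$.

3. Let $P_s$ be the semigroup generated by $\frac12\Delta$. For functions on $(0,\eta]\times\TT^d$ put
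\[
 \|\gamma\|_\sharp=\sup_s s\|\gamma(s)\|_\infty+\sup_s\Big\|\int_0^sP_{s-s'}|\gamma(s')|\,ds'\Big\|_\infty,\qquad[u]=\big\||Du|^2\big\|_\sharp^{1/2}.
\]
The function $u(s)=P_sg_0+\int_0^sP_{s-s'}\gamma(s')\,ds'$ satisfies
\[
 \|u\|_\infty+[u]\le C(\|g_0\|_\infty+\|\gamma\|_\sharp).
\]
The integral part of $[u]$ is controlled by \eqref{lin}. For the pointwise part, restart the formula at time $s/2$ and use $\|DP_s\|_{L^\infty\to L^\infty}\le Cs^{-1/2}$.

By hypothesis, $\|P_\cdot\tilde g-g\|_\infty+[P_\cdot\tilde g]\le C_1r$. On the set $\{\|u-g\|_\infty+[u]\le2C_1r\}$ we have $\|f(u,Du)\|_\sharp\le Cr^2$, and $u\mapsto f(u,Du)$ has Lipschitz constant $Cr$. For small $r$, Duhamel's formula is therefore a contraction of this set. Its fixed point $\tilde u$ is classical for $s>0$, by interior parabolic regularity, and it attains $\tilde g$ in $L^1$. The associated processes are small solutions which end in $D$. By Assumption \ref{hom}, $\tilde u$ is $D$-valued.
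\end{proof}

The next lemma is where the structure of $f$ is used. It encodes a Brownian path in the high-frequency digits of a single point.

\begin{lem}\label{digits}
Let $Y$ be a solution on $[0,1]$ with $|Y-Y_0|\le r$. Suppose that $Y_1$ lies in a closed subset $F'$ of the closed ball of radius $r$ around $Y_0$. For each $\delta>0$ there is a Borel function $G:\TT^d\to F'$ with the following property. For every $x$ there is a solution $\tilde Y$ on $[0,1]$ with
\[
 \tilde Y_0=Y_0,\qquad|\tilde Y-Y_0|\le2r,\qquad\E|\tilde Y_1-G(x+B_1)|^2\le\delta^2.
\]
\end{lem}

\begin{proof}
\emph{Step 1: a continuous functional.} Compose $f(\cdot,z)$ with the projection onto the ball of radius $2r$ around $Y_0$. Let $\zeta_t(\omega)$ be an $\R^{n\times d}$-valued step function of $t$ on a deterministic grid, whose value on each interval is a bounded continuous function of the path $\omega$ up to the left endpoint. For a continuous path $\omega$ and continuous nondecreasing functions $a=(a^j)$, let $\sY=\sY(\omega,a)$ solve
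\[
 \sY_t=Y_0+\int_0^t\zeta(\omega)\,d\omega-\sum_j\int_0^tf_j\big(\sY,\zeta_j(\omega)\big)\,da^j.
\]
The first integral is a finite sum. By Gronwall's inequality, $\sY$ is continuous in $(\omega,a)$ for the uniform norm. It is also non-anticipative.

Let $\mathrm{id}$ denote $a^j_t=t$. If $\int|\zeta(B)-Z|^2dt\to0$ in probability, a pathwise use of Gronwall's inequality gives $\sY(B,\mathrm{id})\to Y$ in ucp. Given $\eps>0$, we can thus choose $\zeta$ and a continuous functional $\Xi$ such that $(B,\sY(B,\mathrm{id}))$ belongs, with probability greater than $1-\eps$, to the open set
\[
 O=\big\{(\omega,\mathsf y):\ \sup\nolimits_t|\mathsf y_t-Y_0|<2r,\ \ |\mathsf y_1-\Xi(\omega)|<\eps,\ \ \dist(\Xi(\omega),F')<\eps\big\}.
\]

\emph{Step 2: a martingale determined by $B_1$.} For an integer $m\ge2$ put $t_k=1-m^{-4k}$ and $\nu_k=2\pi m^{2k-1}$. For $1\le k\le m$ define the martingales
\[
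 c^j_k(t)=\sqrt{2/m}\,\cos\big(\nu_k(x_j+B^j_t)\big)\,e^{-\nu_k^2(1-t)/2}.
\]
Let $W_0=0$ and $dW^j=dc^j_k$ on $[t_{k-1},t_k]$. We have $\nu_k^2(1-t_{k-1})=4\pi^2m^2$ and $\nu_k^2(1-t_k)=4\pi^2m^{-2}$. Hence, uniformly in $x$, $k$ and $\omega$,
\begin{gather*}
 |c^j_k(t_{k-1})|\le Ce^{-m},\qquad\E_{t_k}|c^j_k(1)-c^j_k(t_k)|^2\le Cm^{-3},\\
 \big|\E_{t_{k-1}}c^j_k(1)^2-m^{-1}\big|\le Ce^{-m}.
\end{gather*}
So the increment of $\langle W^j\rangle$ over $[t_{k-1},t_k]$ has conditional mean $m^{-1}+O(m^{-3})$. Its second moment is $O(m^{-2})$, because $|c^j_k|\le\sqrt{2/m}$.

Let $\bar W$ be $W$ in the piecewise linear clock which sends $t_k$ to $k/m$. Then $\langle\bar W^j\rangle\to\mathrm{id}$ in ucp as $m\to\infty$, and the cross variations vanish. By the martingale central limit theorem \cite[Theorem 7.1.4]{EK86}, $\bar W$ converges in law to a Brownian motion.

Let $\Lambda_m(x+B_1)$ be the piecewise linear path which starts at $0$ and has the increment $(c^j_k(1))_j$ over $[\frac{k-1}m,\frac km]$. The map $\Lambda_m$ is continuous and $\mathbb Z^d$-periodic. The estimates above give $\bar W-\Lambda_m(x+B_1)\to0$ in ucp. Therefore
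\[
 \big(\Lambda_m(x+B_1),\ \sY(\bar W,\langle\bar W\rangle)\big)\longrightarrow\big(B,\ \sY(B,\mathrm{id})\big)\qquad\text{in law}.
\]
This holds along any sequence $x=x_m$. So for some $m$ and all $x$, the left side lies in $O$ with probability greater than $1-\eps$.

\emph{Step 3: conclusion.} Let $\tilde Y$ be $\sY(\bar W,\langle\bar W\rangle)$ in the original clock, kept constant after $t_m$ and stopped when $|\tilde Y-Y_0|=2r$. Write $dW^j=\lambda^jdB^j$ and $\tilde Z_j=\lambda^j\zeta_j$. By Assumption \ref{hom},
\[
 \textstyle\sum_jf_j(\tilde Y,\zeta_j)\,d\langle W^j\rangle=f(\tilde Y,\tilde Z)\,dt,
\]
so $\tilde Y$ is a solution. Let $G$ be a Borel choice of a point of $F'$ nearest to $\Xi\circ\Lambda_m$. Then $|\tilde Y_1-G(x+B_1)|$ is at most $2\eps$ with probability $1-\eps$, and it is always at most $3r$. It remains to take $\eps$ small.
\end{proof}

A solution of \eqref{pde} is \textbf{regular} if $u$ and $Du$ are continuous on $[0,T]\times\TT^d$. We use the standard fact that \eqref{pde} is locally well posed in $C^1(\TT^d)$, with continuous dependence on the datum on every compact interval of existence \cite[Chapter 7]{Lun95}.

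\begin{lem}\label{refine}
Let $u$ be a regular solution with a $K_0$-valued datum $g$, and let $\eps,\eta>0$. There is a regular solution $u'$ with a $K_0$-valued datum $g'$ such that
\[
 \sup_{\eta\le s\le T}\|u'(s)-u(s)\|_{C^1}\le\eps,\qquad\int_{\TT^d}|g'-g|\ge\int_{\TT^d}\min\big(r,\dist(g,F)\big)-\eps.
\]
\end{lem}

\begin{proof}
We may assume that $\eta\le T$ and $\eta\|Du\|_\infty^2\le r^2$. Fix $\delta\in(0,r)$ and partition $\TT^d$ into cubes $c$ on which $g$ oscillates by at most $\delta/2$. By statement 2 of the theorem, each cube has a $D$-valued solution which ends in $F$ and whose initial value $y_c$ is within $\delta$ of $g$ on $c$. This solution stays in $K_0$ by \eqref{inv}. Stopped when its distance from $y_c$ reaches $r$, it ends in
\[
 F_c=\big\{y\in K_0:\ \min(r,\dist(y_c,F))\le|y-y_c|\le r\big\}.
\]
Let $G_c:\TT^d\to F_c$ be given by Lemma \ref{digits}. For a large integer $N$ put $\tilde g(x)=G_c(Nx)$ on $c$. Then
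\begin{equation}\label{move}
 \min\big(r,\dist(g,F)\big)-2\delta\le|\tilde g-g|\le2r.
\end{equation}
Let $\tilde u$ be the solution on $(0,\eta]$ given by Lemma \ref{local}.

Let $x$ lie in the interior of $c$. Rescale to the interval $[0,N^{-2}]$ the solution which Lemma \ref{digits} attaches to the point $Nx$. It is small and starts at $y_c$. Its terminal value is within $\delta$, in $L^2$, of $G_c(N(x+B_{N^{-2}}))$. This variable equals $\tilde g(x+B_{N^{-2}})$ with probability tending to $1$. Part 1 of Lemma \ref{local} therefore gives
\[
 \limsup_{N\to\infty}|\tilde u(N^{-2},x)-g(x)|\le C\delta.
\]
Now apply the same estimate to the small solutions generated by $\tilde u(N^{-2}+\cdot)$ and $u$ on $[0,\eta/2]$. The heat kernel at time $\eta/2$ is bounded, so Fatou's lemma yields
\[
 \limsup_{N\to\infty}\|\tilde u(N^{-2}+\eta/2)-u(\eta/2)\|_\infty^2\le C_\eta\limsup_{N\to\infty}\int_{\TT^d}|\tilde u(N^{-2})-g|^2\le C_\eta\delta^2.
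\]

By the gradient bound of Lemma \ref{local} and interior regularity, the functions $\tilde u(N^{-2}+\eta/2)$ are bounded in $C^{3/2}$, uniformly in $N$ and $\delta$. By interpolation they are as close to $u(\eta/2)$ in $C^1$ as we wish, if we first take $\delta$ small and then $N$ large. Continuous dependence now extends $\tilde u$ to $(0,T+N^{-2}]$, with
\[
 \|\tilde u(N^{-2}+s)-u(s)\|_{C^1}\le\eps/2\qquad\text{for }\eta/2\le s\le T.
\]
The extension can be kept in $D'$, and hence it lies in $D$.

Choose $s_0\in(0,N^{-2})$ with $\|\tilde u(s_0)-\tilde g\|_{L^1}\le\delta$, and put $u'=\tilde u(s_0+\cdot)$. This is a regular solution, and its datum is $K_0$-valued by \eqref{inv}. For large $N$, the first inequality of the lemma follows from the uniform continuity of $u$ and $Du$. The second follows from \eqref{move} when $3\delta\le\eps$.
\end{proof}

\begin{proof}[Proof that 1 implies 3]
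Let $y\in K_0$ and $\eps\in(0,1)$, and start with $u_0\equiv y$. Given $u_k$ with datum $g_k$, choose $\eta_k\in(0,T]$ such that $\|u_k(\eta_k)-g_k\|_\infty\le2^{-k}$ and, if $k\ge1$, $\eta_k\le\eta_{k-1}/2$. Let $u_{k+1}$ be given by Lemma \ref{refine} with the parameters $\eps2^{-k-1}$ and $\eta_k$.

The $u_k$ and their gradients converge locally uniformly on $(0,T]\times\TT^d$. By interior regularity, the limit $u$ is a $D$-valued classical solution. It satisfies
\[
 \|u(T)-y\|_\infty\le\eps,\qquad\|u(\eta_k)-g_k\|_\infty\le2^{1-k}.
\]
For the Lyapunov function $h$ we have $\frac d{ds}\int h(u)=-\int\sL^fh(u;Du)$. Hence $Du$ is square integrable on $(0,T]\times\TT^d$. Let $g$ be a weak limit point of $u(s)$ as $s\downarrow0$. Duhamel's formula gives
\[
 \|u(s)-P_sg\|_{L^1}\le C\int_0^s\!\!\int_{\TT^d}|Du|^2\to0.
\]
So $u$ has the datum $g$, and $g_k\to g$ in $L^1$. Finally,
\[
 \int\min\big(r,\dist(g_k,F)\big)\le\int|g_{k+1}-g_k|+2^{-k}\to0,
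\]
which shows that $g\in F$ a.e.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{The harmonic map heat flow}
Let $\Gamma$ be a smooth torsion-free connection on an open subset of $\R^n$. Let $\psi$ be a smooth function on that set with positive definite covariant Hessian, and suppose that $D=\{\psi\le0\}$ is compact. Cut $\Gamma$ off away from $D$ and consider the driver \eqref{geo}.

For this driver $\sL^f\phi=\frac12\sum_j\operatorname{Hess}\phi[z_j,z_j]$. A multiple of $\psi$ is therefore a Lyapunov function, and Assumption \ref{hom} holds because $\psi(Y)$ is a submartingale. Equation \eqref{pde} is the harmonic map heat flow. Statement 2 of Theorem \ref{markov} does not depend on $d$, so we obtain the following.

\begin{cor}
The harmonic map heat flow from the circle into $D$ has at most one solution for each measurable datum if and only if there is a $C^\infty$ function on $D\times D$ which is nonnegative, has nonnegative Hessian for the product connection, and vanishes exactly on the diagonal. In that case uniqueness also holds on flat tori of every dimension.
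\end{cor}

Sufficiency is the classical argument of J\"ager and Kaul \cite{JK79} and Kendall \cite{Ken90}. The new part is necessity.

\subsection{Nash systems}
Suppose that each of $N\ge2$ players controls the drift of her own Brownian coordinate, at a cost of half its square per unit time. Then $n=d=N$, and the equilibrium costs solve the system with
\begin{equation}\label{nash}
 f^i(z)=-\tfrac12(z^i_i)^2-\textstyle\sum_{j\ne i}z^j_jz^i_j.
\end{equation}

Assumption \ref{hom} holds for every box $D$. Its first part is immediate. For the second, put $v=(z^j_j)_j$, $w=\sum_iz^i$ and $S(y)=\sum_iy^i$. Then
\[
 \sL^fe^{-2S}=e^{-2S}\big(2|w|^2-2v\cdot w+|v|^2\big)\ge\tfrac12e^{-2S}|v|^2.
\]
Since $|f|\le C|v||z|$, we also have $\sL^f|y|^2\ge\frac12|z|^2-C|v|^2$ on bounded sets. Hence $2|y|^2+Ae^{-2S}$ is a Lyapunov function for large $A$. Finally, $|f^i|\le C|z^i||z|$ and $Z\in\bmo$. By Girsanov's theorem each $Y^i$ is a martingale under an equivalent measure, so solutions which end in a box stay in it.

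\begin{cor}\label{cor:nash}
For the driver \eqref{nash} and any $T>0$, there is a Borel function $g$ on $\TT^N$, taking two values, such that \eqref{pde} has two distinct bounded classical solutions with datum $g$.
\end{cor}

\begin{proof}
We set all coordinates beyond the second to zero, and write $y^*=(y^2,y^1)$ and $\Phi(y)=e^{-y^1}(1,y^2)$. By It\^o's formula, if $\Phi(Y)$ is a martingale driven by $B^1$ alone, then $Y$ is a solution. The same is true if $\Phi(Y^*)$ is a martingale driven by $B^2$ alone. Put $\ell=\log2$, $p=2^{-5/3}/3$ and
\[
 a=(0,-\tfrac23\ell),\qquad b=(\ell,-\tfrac83\ell),\qquad c=\big(\log(3-3p),-4\ell\big).
\]
Then $(1-p)\Phi(c)=\frac13(1,-4\ell)$, $p\Phi(b^*)=\frac23(1,\ell)$ and $p\Phi(a^*)=\frac16(1,0)$. Therefore
\[
 \Phi(a)=p\Phi(b^*)+(1-p)\Phi(c),\qquad\Phi(b)=p\Phi(a^*)+(1-p)\Phi(c).
\]

Let $D$ be a box containing these six points. For the doubled system take $F=\{(c,c),(c^*,c^*)\}$, with the function $\Psi_0$ of Section \ref{sec:markov}. Run both segments above with one martingale, driven by $B^1$, which starts at $p$ and ends in $\{0,1\}$. This gives a pair of $D$-valued solutions which starts at $(a,b)$. It ends at $(b^*,a^*)$ with probability $p$, and at $(c,c)$ otherwise. Hence
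\[
 \Psi_0(a,b)\le p\,\Psi_0(b^*,a^*).
\]
Exchanging the players gives $\Psi_0(b^*,a^*)\le p\,\Psi_0(a,b)$. Since $p<1$, we conclude that $\Psi_0(a,b)=0$.

Theorem \ref{transfer} now provides two solutions of \eqref{pde} with a common datum taking values in $\{c,c^*\}$. At time $T$ they are uniformly close to $a$ and $b$, respectively.
\end{proof}

The cycle in this proof plays the role that Tartar's four-point configuration plays in convex integration. Corollary \ref{cor:nash} shows that the regularity of the terminal condition cannot be dropped from the Markovian uniqueness theorem of \cite{XZ18}.

Our last application is to the two-player games of \cite{Wan26}. There $d=1$ and
\[
 f^i(z)=z^i(z^1+z^2)-\tfrac12\alpha_i(z^i)^2,\qquad i=1,2.
\]
Theorem 1.1 of that paper shows that bounded solutions of \eqref{bsde} are unique for every bounded $\xi$ if and only if $(\alpha_1-1)(\alpha_2-1)=1$. A Lyapunov function on each box is constructed in the proof of Proposition 2.1 there, and boxes satisfy Assumption \ref{hom} by the Girsanov argument above. Theorem \ref{markov} gives the deterministic counterpart.

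\begin{cor}
The system
\[
 \partial_su^i=\tfrac12\partial_x^2u^i+\partial_xu^i\,(\partial_xu^1+\partial_xu^2)-\tfrac12\alpha_i(\partial_xu^i)^2,\qquad i=1,2,
\]
on the circle has at most one bounded solution for each bounded measurable datum if and only if $(\alpha_1-1)(\alpha_2-1)=1$.
\end{cor}

\end{document}
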